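\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NR}{N_\R}
\newcommand{\MRR}{M_\R}
\newcommand{\orig}{\boldsymbol{0}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\ve}{\operatorname{vert}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the sharp dual volume bound for canonical Fano polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balletti, Kasprzyk, and Nill determined, for each $d\geq 4$, the largest volume of the dual of a $d$-dimensional lattice polytope whose only interior lattice point is the origin, and showed that the maximiser is unique. We give a short proof of their theorem, including the case of equality, by enclosing the dual polytope in the product of a simplex and a box. The proof needs no classification and no computer calculation, and it does not assume the result for simplices. Its only inputs are the theorems of Minkowski and Carath\'eodory.
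\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and results}
Fix a lattice $N\cong\Z^d$, and write $\NR:=N\otimes_\Z\R$. A \emph{canonical Fano polytope} is a $d$-dimensional polytope $P\subset\NR$ with vertices in $N$ whose interior meets $N$ in the origin $\orig$ and nowhere else. By work of Hensley~\cite{Hen83} and Lagarias--Ziegler~\cite{LZ91}, each dimension contains only finitely many of them up to lattice isomorphism. One may therefore ask how large the dual polytope $P^*$ can be (see~\S\ref{subsec:notation} for notation).

The answer involves the \emph{Sylvester sequence} $2,3,7,43,\ldots$, defined by $s_1:=2$ and $s_{i+1}:=s_1\cdots s_i+1$, and the simplex
\[
R_{(d)}:=\conv\{\orig,s_1e_1,\ldots,s_{d-1}e_{d-1},2(s_d-1)e_d\}-(e_1+\cdots+e_d),
\]
where $e_1,\ldots,e_d$ is a lattice basis. Our purpose is to give a new proof of the following theorem of Balletti--Kasprzyk--Nill.

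\begin{thm}[{\cite[Theorem~1.1]{BKN22}}]\label{thm:main}
If $d\geq 4$ then every $d$-dimensional canonical Fano polytope $P$ satisfies
\[
\vol(P^*)\leq\frac{2(s_d-1)^2}{d!}.
\]
Equality holds precisely when $P$ is isomorphic to $R_{(d)}^*$.
\end{thm}

Nill~\cite{Nil07} proved this for reflexive simplices, and Averkov--Kr\"umpelmann--Nill~\cite{AKN15} for all canonical Fano simplices. The proof in~\cite{BKN22} builds on the latter result and on Kasprzyk's decomposition of minimal polytopes into simplices~\cite{Kas10}. Most decompositions are handled by embedding $P^*$ in a product of dual simplices. The remaining ones require integration over slices of $P^*$, the classified weights of low-dimensional simplices, and a computer enumeration. Zou~\cite{Zou24} uses the same decomposition and integration method to extend the theorem to $\frac1q$-log canonical Fano polytopes. The three-dimensional bound $\vol(P^*)\leq 12$ is a separate result~\cite[Theorem~4.6]{Kas10}, which we neither use nor reprove.

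A canonical Fano polytope is \emph{reflexive} if its dual is again a canonical Fano polytope. As in~\cite{BKN22}, exchanging the roles of $P$ and $P^*$ gives:

\begin{cor}
A reflexive polytope of dimension $d\geq 4$ has volume at most $2(s_d-1)^2/d!$, and up to isomorphism only $R_{(d)}$ attains this value.
\end{cor}

\subsection{Toric geometry and Fano varieties}
The cones over the faces of a canonical Fano polytope $P$ form the fan of a toric Fano variety $X$ with at worst canonical singularities. Every such variety arises in this way, and $(-K_X)^d=d!\vol(P^*)$. Together with the description of $R_{(d)}^*$ in~\S\ref{subsec:sharp}, this turns Theorem~\ref{thm:main} into:

\begin{cor}[{\cite[Corollary~1.3]{BKN22}}]
A toric Fano variety $X$ of dimension $d\geq 4$ with at worst canonical singularities has degree $(-K_X)^d\leq 2(s_d-1)^2$. The unique variety of largest degree is
\[
\PP\bigl(2(s_d-1)/s_1,\ldots,2(s_d-1)/s_{d-1},1,1\bigr).
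\]
\end{cor}

\subsection{Overview of the proof}
Consider the simplices that have their vertices among those of $P$ and contain $\orig$ in their relative interior. Let $m$ be the largest dimension of such a simplex. A single $m$-simplex confines $m$ coordinates of $P^*$ to a simplex of known volume. The other simplices serve only to confine each of the remaining $d-m$ coordinates to an interval of length $2(s_m-1)$. This is done in~\S\ref{sec:box}, and it replaces the decomposition, the integration, and the enumeration in~\cite{BKN22}. In~\S\ref{sec:final} we check that the resulting bound is strictly below that of Theorem~\ref{thm:main} when $m<d$, and we read off the case of equality when $m=d$.

The two estimates for barycentric coordinates that we need are known~\cite{AKN15}. In~\S\ref{sec:bary} we give them a short proof, in which one majorisation inequality replaces the optimisation problem solved in~\cite{AKN15}.

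Several ingredients are borrowed. Covering the vertices of $P$ by simplices through the origin goes back to Kreuzer--Skarke~\cite{KS97} and Kasprzyk~\cite{Kas10}, and comparing $P^*$ with a product is the starting point of~\cite{BKN22}. Lemma~\ref{lem:ps} and its proof are due to Averkov~\cite{Ave12}. The induction in Proposition~\ref{prop:bary}(i) adapts Soundararajan's argument for Egyptian fractions~\cite{Sou05}. To the best of our knowledge, the simplex-and-box estimate (Proposition~\ref{prop:box}) and the merging step in the proof of Proposition~\ref{prop:bary}(ii) are new.

\subsection{Notation and terminology}\label{subsec:notation}
Let $M$ be the lattice dual to $N$. The \emph{dual} of $P$ is
\[
P^*:=\{y\in\MRR : 1+\langle y,x\rangle\geq 0\text{ for all }x\in P\}.
\]
The volume $\vol$ on $\MRR$ gives a fundamental parallelepiped of $M$ volume one, and $\Vol:=d!\vol$. We write $\ve(P)$ for the vertex set of $P$, and $\lin$ for linear span.

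Put $t_i:=s_i-1$, so that $(t_1,t_2,t_3,t_4)=(1,2,6,42)$ and $t_{i+1}=s_it_i=s_1\cdots s_i$. Since $1/t_i=1/s_i+1/t_{i+1}$, we have
\begin{equation}\label{eq:sylvester}
\frac1{s_j}+\cdots+\frac1{s_{k-1}}+\frac1{t_k}=\frac1{t_j}\qquad\text{for }1\leq j\leq k.
\end{equation}

Suppose that an $m$-simplex contains $\orig$ in its relative interior. Up to scaling there is just one linear relation among its vertices, and the coefficients are the barycentric coordinates of $\orig$. These are positive, so any $m$ of the vertices are linearly independent.

We use two classical results. \emph{Minkowski's theorem} states that a convex subset of $\R^k$ that is symmetric about $\orig$ and has volume greater than $2^k$ contains a non-zero point of $\Z^k$. \emph{Carath\'eodory's theorem} states that a non-negative combination of finitely many vectors is a positive combination of a linearly independent subset of them.

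\section{Bounding barycentric coordinates via majorisation}\label{sec:bary}
In this section $S$ is a canonical Fano simplex of dimension $m\geq 1$. Order its vertices $v_1,\ldots,v_{m+1}$ so that the barycentric coordinates of $\orig$ satisfy $\beta_1\geq\cdots\geq\beta_{m+1}>0$, and set
\[
\rho_k:=\beta_k+\cdots+\beta_{m+1}.
\]

\begin{prop}[cf.~\cite{AKN15}]\label{prop:bary}
The following hold.
\begin{enumerate}
\item[(i)] $\rho_k\geq 1/t_k$ for $1\leq k\leq m+1$. In particular, $\beta_m\geq\rho_m/2\geq 1/(2t_m)$.
\item[(ii)] If $m\geq 3$ then $\beta_1\cdots\beta_m\geq 1/(2t_m^2)$. If $m\geq 4$ then equality forces
\begin{equation}\label{eq:extremal}
(\beta_1,\ldots,\beta_{m+1})=\left(\frac1{s_1},\ldots,\frac1{s_{m-1}},\frac1{2t_m},\frac1{2t_m}\right).
\end{equation}
\end{enumerate}
\end{prop}
\noindent
The proof rests on two lemmas. The first is Averkov's product-sum inequality, and the second is a standard fact about majorisation.

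\begin{lem}[\cite{Ave12}]\label{lem:ps}
We have $\beta_1\cdots\beta_k\leq\rho_{k+1}$ for $1\leq k\leq m$.
\end{lem}
\begin{proof}
For $z\in\R^k$ write $n(z):=z_1+\cdots+z_k$. The linear map $z\mapsto z-n(z)(\beta_1,\ldots,\beta_k)$ has determinant $1-\beta_1-\cdots-\beta_k=\rho_{k+1}$. Hence the symmetric convex set
\[
\{z\in\R^k : |z_i-n(z)\beta_i|<\beta_i\text{ for }1\leq i\leq k\}
\]
has volume $2^k\beta_1\cdots\beta_k/\rho_{k+1}$. If the lemma fails then, by Minkowski's theorem, this set contains a non-zero $z\in\Z^k$. Replacing $z$ by $-z$ if necessary, we may assume that $n:=n(z)\geq 0$. Put $z_i:=0$ for $i>k$. Then
\[
-\sum_{i=1}^kz_iv_i=\sum_{i=1}^{m+1}\bigl((n+1)\beta_i-z_i\bigr)v_i.
\]
The coefficients on the right are positive and sum to one, so this lattice point lies in the interior of $S$. It is non-zero because $v_1,\ldots,v_k$ are linearly independent. This is a contradiction.
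\end{proof}

\begin{lem}\label{lem:major}
Let $a_1\geq\cdots\geq a_n>0$ and $b_1,\ldots,b_n>0$ have the same sum, and suppose that $a_k+\cdots+a_n\geq b_k+\cdots+b_n$ for $2\leq k\leq n$. Then $a_1\cdots a_n\geq b_1\cdots b_n$, with equality only if $a_i=b_i$ for all $i$.
\end{lem}
\begin{proof}
Set $D_k:=\sum_{i\geq k}(a_i-b_i)$, so that $D_1=0$ and $D_k\geq 0$. The inequality $\log x\leq x-1$ and summation by parts give
\[
\sum_{i=1}^n\log\frac{b_i}{a_i}\leq\sum_{i=1}^n\frac{b_i-a_i}{a_i}=-\sum_{k=2}^nD_k\left(\frac1{a_k}-\frac1{a_{k-1}}\right)\leq 0.
\]
The first inequality is strict unless $b_i=a_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bary}]
(i) We use induction, starting from $\rho_1=1=1/t_1$. Let $k\leq m$, and suppose that $\rho_j\geq 1/t_j$ for all $j\leq k$. We may assume that $\rho_{k+1}<1/t_k$, since otherwise $\rho_{k+1}\geq 1/t_{k+1}$ already. Consider
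\[
a=(\beta_1,\ldots,\beta_k)\qquad\text{and}\qquad b=\left(\frac1{s_1},\ldots,\frac1{s_{k-1}},\frac1{t_k}-\rho_{k+1}\right).
\]
By~\eqref{eq:sylvester}, their sums from the $j$-th entry onwards are $\rho_j-\rho_{k+1}$ and $1/t_j-\rho_{k+1}$, respectively. Thus Lemma~\ref{lem:major} applies, and together with Lemma~\ref{lem:ps} it gives
\[
\rho_{k+1}\geq\beta_1\cdots\beta_k\geq\frac1{t_k}\left(\frac1{t_k}-\rho_{k+1}\right).
\]
This rearranges to $\rho_{k+1}\geq 1/(t_k(t_k+1))=1/t_{k+1}$.

(ii) Merge the two smallest coordinates: let $a_1\geq\cdots\geq a_m$ be the numbers $\beta_1,\ldots,\beta_{m-1},\rho_m$ arranged in decreasing order. They sum to one. We claim that
\begin{equation}\label{eq:tails}
a_k+\cdots+a_m\geq\frac1{t_k}\qquad\text{for }2\leq k\leq m.
\end{equation}
If the merged entry $\rho_m$ occupies one of the positions $k,\ldots,m$, then the left-hand side is $\rho_k$ and (i) applies. Otherwise the left-hand side is $\beta_{k-1}+\cdots+\beta_{m-1}$. This consists of the $m-k+1$ largest of the $m-k+3$ summands of $\rho_{k-1}$, so by (i) it is at least
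\[
\frac{m-k+1}{m-k+3}\cdot\frac1{t_{k-1}}.
\]
For $k\geq 3$ the first factor is at least $1/3\geq 1/s_{k-1}$. For $k=2$ it is at least $1/2=1/s_1$, because $m\geq 3$. Since $s_{k-1}t_{k-1}=t_k$, this proves~\eqref{eq:tails}.

By~\eqref{eq:sylvester} and~\eqref{eq:tails} we may apply Lemma~\ref{lem:major} with $b=(1/s_1,\ldots,1/s_{m-1},1/t_m)$. Hence
\[
2\beta_1\cdots\beta_m\geq\beta_1\cdots\beta_{m-1}\rho_m=a_1\cdots a_m\geq\frac1{t_m^2}.
\]
Suppose that $m\geq 4$ and that equality holds throughout. Then $\beta_m=\beta_{m+1}$ and $a=b$, so $a_{m-1}/a_m=t_{m-1}>2$. If $\rho_m$ were not the last entry of $a$, we would have $\rho_m\geq a_{m-1}>2a_m=2\beta_{m-1}$, which is impossible since $\rho_m=\beta_m+\beta_{m+1}$. Therefore $(\beta_1,\ldots,\beta_{m-1},\rho_m)=b$, and~\eqref{eq:extremal} follows.
\end{proof}

\section{Bounding the volume of $P^*$ via a simplex and a box}\label{sec:box}
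From now on $P\subset\NR$ is a $d$-dimensional canonical Fano polytope.

\begin{defn}
A simplex $S$ is \emph{central} if $\ve(S)\subseteq\ve(P)$ and $\orig$ lies in the relative interior of $S$.
\end{defn}
\noindent
A central simplex has dimension at least one. Its relative interior meets the interior of $P$, and so is contained in it. Hence $S$ is a canonical Fano simplex with respect to $N\cap\lin(S)$, and Proposition~\ref{prop:bary} applies to it.

\begin{lem}\label{lem:cover}
Every vertex $v$ of $P$ is a vertex of a central simplex.
\end{lem}
\begin{proof}
Since $\orig$ is an interior point of $P$, the vector $-v$ is a non-negative combination of vertices of $P$. Carath\'eodory's theorem gives a relation $v+c_1w_1+\cdots+c_kw_k=\orig$, where the $c_i$ are positive and the $w_i\in\ve(P)$ are linearly independent. Every linear relation among $v,w_1,\ldots,w_k$ is a multiple of this one, whose coefficients have non-zero sum. These points are therefore affinely independent, and they are the vertices of a central simplex.
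\end{proof}

Let $m$ be the largest dimension of a central simplex. Fix a central $m$-simplex $S$, with vertices $v_i$ and barycentric coordinates $\beta_i$ ordered as in~\S\ref{sec:bary}, and define
\[
\Delta:=\{x\in\R_{\geq 0}^m : \beta_1x_1+\cdots+\beta_mx_m\leq 1\}.
\]

\begin{prop}\label{prop:box}
There are vertices $u_1,\ldots,u_d$ of $P$ forming a basis of $\NR$, with $u_i=v_i$ for $i\leq m$, such that the affine map $\Phi\colon\MRR\to\R^d$ given by $\Phi(y):=(1+\langle y,u_i\rangle)_{i=1}^d$ satisfies
\begin{equation}\label{eq:inclusion}
\Phi(P^*)\subseteq\Delta\times[0,2t_m]^{d-m}.
\end{equation}
Consequently, if $\delta\geq 1$ is the index in $N$ of the lattice generated by $u_1,\ldots,u_d$, then
\begin{equation}\label{eq:box}
\delta\Vol(P^*)\leq\frac{d!}{m!}\cdot\frac{(2t_m)^{d-m}}{\beta_1\cdots\beta_m}.
\end{equation}
\end{prop}
\begin{proof}
Let $U$ be the set of $u\in\ve(P)$ such that $1+\langle y,u\rangle\leq 2t_m$ for all $y\in P^*$. We first show that $U$ spans $\NR$. Take any central simplex $T$, of dimension $k\leq m$, with vertices $w_1,\ldots,w_{k+1}$ and corresponding barycentric coordinates $\gamma_1\geq\cdots\geq\gamma_{k+1}$. For $y\in P^*$ we have
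\begin{equation}\label{eq:partition}
\sum_{i=1}^{k+1}\gamma_i\bigl(1+\langle y,w_i\rangle\bigr)=1,
\end{equation}
and every summand is non-negative. Proposition~\ref{prop:bary}(i) then shows that, for $i\leq k$,
\[
1+\langle y,w_i\rangle\leq 1/\gamma_k\leq 2t_k\leq 2t_m.
\]
So $U$ contains $w_1,\ldots,w_k$, which span $\lin(T)$. By Lemma~\ref{lem:cover}, the span of $U$ contains every vertex of $P$, and hence equals $\NR$.

Now extend $v_1,\ldots,v_m$ to a basis of $\NR$ by elements $u_{m+1},\ldots,u_d$ of $U$. For $y\in P^*$, the last $d-m$ coordinates of $\Phi(y)$ lie in $[0,2t_m]$ by the definition of $U$. The first $m$ coordinates give a point of $\Delta$, by~\eqref{eq:partition} with $T=S$. This proves~\eqref{eq:inclusion}. Finally, $\Phi$ multiplies volumes by $\delta$, and $\Delta$ has volume $1/(m!\,\beta_1\cdots\beta_m)$. This gives~\eqref{eq:box}.
\end{proof}

\section{Final estimates}\label{sec:final}
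Let $d\geq 4$, and keep the notation of~\S\ref{sec:box}. The bound in Theorem~\ref{thm:main} reads $\Vol(P^*)\leq 2t_d^2$.

\subsection{The case $m<d$}
Put $B_m:=2t_m^2$ for $m\neq 2$, and $B_2:=16$. Then $1/(\beta_1\cdots\beta_m)\leq B_m$. Indeed, for $m\geq 3$ this is Proposition~\ref{prop:bary}(ii), and for $m\leq 2$ it follows from $\beta_1\geq\beta_m\geq 1/(2t_m)$. By~\eqref{eq:box},
\[
\Vol(P^*)\leq C(m,d):=\frac{d!}{m!}\,B_m\,(2t_m)^{d-m}.
\]
We show by induction on $d\geq 4$ that $C(m,d)<2t_d^2$ whenever $1\leq m<d$. For $d=4$ we have
\[
C(1,4)=24\cdot 2\cdot 2^3=384,\qquad C(2,4)=12\cdot 16\cdot 4^2=3072,\qquad C(3,4)=4\cdot 72\cdot 12=3456,
\]
and all three are smaller than $2t_4^2=3528$.

Let $d\geq 5$. Then $C(m,d-1)\leq 2t_{d-1}^2$, by the inductive hypothesis if $m<d-1$ and by definition if $m=d-1$. Moreover $2d\leq t_{d-1}$, since $t_4=42$ and the $t_i$ at least double at each step. Hence
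\[
C(m,d)=2d\,t_m\,C(m,d-1)\leq t_{d-1}^2\cdot 2t_{d-1}^2<2t_d^2.
\]
Thus the inequality of Theorem~\ref{thm:main} is strict when $m<d$.

\subsection{The case $m=d$}
Here~\eqref{eq:box} and Proposition~\ref{prop:bary}(ii) give
\[
\Vol(P^*)\leq\frac1{\delta\,\beta_1\cdots\beta_d}\leq 2t_d^2.
\]
Suppose that $\Vol(P^*)=2t_d^2$. Then $\delta=1$, the $\beta_i$ are given by~\eqref{eq:extremal}, and the polytopes $\Phi(P^*)\subseteq\Delta$ have the same volume and so coincide. Since $\delta=1$, the vertices $v_1,\ldots,v_d$ form a basis of $N$. Identify $\MRR$ with $\R^d$ using the dual basis $e_1,\ldots,e_d$ of $M$. Then $\Phi$ is translation by $e_1+\cdots+e_d$, and
\[
\Delta=\conv\{\orig,s_1e_1,\ldots,s_{d-1}e_{d-1},2t_de_d\}.
\]
Hence $P^*=R_{(d)}$, that is, $P=R_{(d)}^*$.

\subsection{The simplex $R_{(d)}^*$}\label{subsec:sharp}
It remains to see that the bound is attained. Regard $R_{(d)}$ as a simplex in $\MRR$. Its normalised volume is $s_1\cdots s_{d-1}\cdot 2t_d=2t_d^2$, and by~\eqref{eq:sylvester} it is cut out by the inequalities
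\[
y_1\geq-1,\quad\ldots,\quad y_d\geq-1,\qquad\frac{2t_d}{s_1}y_1+\cdots+\frac{2t_d}{s_{d-1}}y_{d-1}+y_d\leq 1.
\]
The coefficients are integers, so $R_{(d)}^*$ is a lattice simplex with $\orig$ in its interior. Its vertices generate $N$ and satisfy a relation with weights $(2t_d/s_1,\ldots,2t_d/s_{d-1},1,1)$. If $u$ is an interior lattice point of $R_{(d)}^*$, then $\langle y,u\rangle$ is an integer greater than $-1$ at each vertex $y$ of $R_{(d)}$. Thus $u$ is non-negative on $R_{(d)}$, which is a neighbourhood of the origin, and so $u=\orig$. Therefore $R_{(d)}^*$ is a canonical Fano polytope attaining the bound, and Theorem~\ref{thm:main} is proved.\qed

\end{document}
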